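# A short proof of the normal form for quadratic volume preserving maps

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lomelí and Meiss reduced the quadratic volume preserving maps of three space with quadratic inverse to three normal forms. We prove their theorem by elementary linear algebra. The main step, the classification of quadratic shears, follows from the linear dependence of four vectors in $\mathbb{R}^3$. The normal forms then come from using iterates of a linear function as coordinates. We also make two corrections to the original statement and show that both are needed.

**AMS classification scheme numbers:** 37C15, 14R10

## 1 Introduction

Quadratic maps are the first place to look for nonlinear behavior in conservative dynamics. In the plane, the area preserving ones lead to the family studied by Hénon [1], and Moser [2] described the symplectic ones in every even dimension. In both settings the inverse is automatically quadratic. This is no longer so for volume preserving maps of $\mathbb{R}^3$: the inverse of $(x,\,y+x^2,\,z+y^2)$ has degree four.

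Lomelí and Meiss [3] therefore took a quadratic inverse as a hypothesis. They showed that such a map is a shear along a fixed vector followed by an affine map, and they derived three normal forms [3, Theorems 2.1 and 4.1]. The first of these is now a standard three dimensional analogue of the Hénon map [4, 5]. Lenz, Lomelí and Meiss [6] went on to characterize the maps in dimensions up to four.

The difficult point is to show that the quadratic terms all point in one direction. In [3] this is done by finding a fixed vector with a topological theorem about maps of the sphere, and then eliminating the entries of three matrices in several cases. The fact can also be extracted from two other theories. Quadratic shears are examples of the homogeneous *quasi-translations* that go back to Gordan and Noether [7]. De Bondt's proof that these have a single direction in dimension three [8, Theorem 5.2] uses unique factorization, transcendence degree and the height of a prime ideal. Quadratic shears also correspond to commutative algebras in which all cubes vanish. These are listed in low dimensions, over algebraically closed fields, by Burde and Fialowski [9], who draw on earlier classifications of nilpotent algebras.

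In this paper we replace these arguments by a count of four vectors. The identity from which we start is known [7], [8, Proposition 1.3]. The closest precedent we know for the count is a lemma of de Bondt [10, Lemma 3.4], who intersects the preimages of two lines using the dimension theory of complex varieties. Our observation is that it is enough to intersect two explicit planes. For the normal forms we use the delay coordinates familiar from linear control theory [11], and let the Jacobian determinant do the remaining computation. No result from the literature is needed in the proofs.

Two details of [3, Theorem 4.1] have to be amended. The traces in the first normal form must be evaluated at a suitable point, and the third normal form misses some degenerate maps. We prove the amended theorem in Section 3 and show in Section 4 that these changes are forced. All our comparisons refer to the arXiv version of [3]; we have not compared our proof with the journal version or with the argument in [6].

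## 2 Quadratic Shears

A map is *quadratic* if its components are polynomials of degree at most two. We consider first the maps

$$S(\xi)=\xi+q(\xi),$$

where $q:\mathbb{R}^n\to\mathbb{R}^n$ is homogeneous of degree two. Let $B$ be the symmetric bilinear map with $B(\xi,\xi)=q(\xi)$.

**Definition 2.1** *Such a map $S$ is a quadratic shear if it has a quadratic inverse.*

**Lemma 2.1** *If $S$ is a quadratic shear, then $B(\xi,q(\xi))=0$ and*

$$q\big(s\xi+t\,q(\xi)\big)=s^2q(\xi)\qquad\text{for all } \xi\in\mathbb{R}^n,\ s,t\in\mathbb{R}. \tag{1}$$

**Proof:**

The inverse fixes the origin and has derivative $I$ there, so it is $\xi+r(\xi)$ with $r$ homogeneous of degree two. The equation $S^{-1}(S(\xi))=\xi$ reads $q(\xi)+r(\xi+q(\xi))=0$. Its terms of degree two give $r=-q$, and what remains is

$$2B(\xi,q(\xi))+q(q(\xi))=0 .$$

These two terms have degrees three and four, so each vanishes. Expanding the left side of (1) now gives the right side. ∎

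Thus $q$ sends the whole span of $\xi$ and $q(\xi)$ into the line through $q(\xi)$. In three space there is no room for two such planes with different lines.

**Theorem 2.1** *The quadratic shears of $\mathbb{R}^3$ are exactly the maps*

$$S(\xi)=\xi+\tfrac12(\xi^TP\xi)\,v, \tag{2}$$

*where $v\neq0$, $P$ is symmetric and $Pv=0$.*

**Proof:**

Let $S$ be a quadratic shear, and suppose that $q(\xi)$ and $q(\eta)$ are linearly independent. Any four vectors in $\mathbb{R}^3$ are dependent, so

$$s\xi+t\,q(\xi)=s'\eta+t'q(\eta)$$

with coefficients that are not all zero. Apply $q$ to both sides. By (1) we get $s^2q(\xi)=s'^2q(\eta)$, so $s=s'=0$. But then $t\,q(\xi)=t'q(\eta)$, so $t=t'=0$ as well, a contradiction.

The values of $q$ therefore lie on one line, and $q(\xi)=\frac12(\xi^TP\xi)v$ with $v\ne0$ and $P$ symmetric. The identity $B(\xi,q(\xi))=0$ becomes $(\xi^TP\xi)(\xi^TPv)=0$. One of these two polynomials must be zero, and in either case $Pv=0$.

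Conversely, if $Pv=0$ then $\xi^TP\xi$ is constant along lines parallel to $v$, so (2) has the inverse $\xi-\frac12(\xi^TP\xi)v$. ∎

## 3 Normal Form in $\mathbb{R}^3$

From now on $f:\mathbb{R}^3\to\mathbb{R}^3$ is a quadratic map with $\det Df=1$ that has a quadratic inverse and is not affine. We put $L=Df(0)$ and $T(\xi)=L\xi+f(0)$. The *second trace* of a $3\times3$ matrix is the sum of its principal $2\times2$ minors, and $Q$ always denotes a quadratic form in two variables.

**Theorem 3.1** *The map $f$ factors as $T\circ S$, with $S$ of the form (2). Let $Z=\operatorname{span}\{v,Lv,L^2v\}$. Then there are affine coordinates $(x,y,z)$ in which $f$ is given as follows.*

i) *If $\dim Z=3$,*

$$\begin{pmatrix}\alpha+\tau x-\sigma y+z+Q(x,y)\\ x\\ y\end{pmatrix}. \tag{3}$$

*Here $\tau$ and $\sigma$ are the trace and second trace of $Df$ at the origin of these coordinates. When $f(0)=0$ they are those of $L$.*

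ii) *If $\dim Z=2$,*

$$\begin{pmatrix}x_0+\alpha x+y+Q(x,z)\\ y_0-\beta x\\ z_0+\frac1\beta z\end{pmatrix}. \tag{4}$$

iii) *If $\dim Z=1$, with $Lv=\alpha v$,*

$$\begin{pmatrix}x_0+\alpha x+Q(y,z)\\ y_0-\frac1\alpha z\\ z_0+y+\beta z\end{pmatrix}, \tag{5}$$

*provided that*

- (a) *$L$ does not act as a scalar on $\mathbb{R}^3/Z$, and*
- (b) *$v\notin(L-\alpha I)\ker P$.*

*If* (a) *fails, the last two components of (5) are replaced by $y_0+\lambda y$ and $z_0+\lambda z$, where $\alpha\lambda^2=1$. If* (b) *fails, a linear form in $y,z$ is added to the first component.*

**Proof:**

The map $S=T^{-1}\circ f$ fixes the origin with derivative $I$, and its inverse $f^{-1}\circ T$ is quadratic. By Theorem 2.1,

$$f(\xi)=f(0)+L\xi+\tfrac12(\xi^TP\xi)\,Lv,\qquad Pv=0,\quad P\neq0. \tag{6}$$

We regard linear functions as row vectors. Equation (6) gives the following rule:

> If $h$ is an affine function with linear part $\ell$, and $\ell(Lv)=0$, then $h\circ f$ is affine with linear part $\ell L$.

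**Case i)** The vectors $Lv,L^2v,L^3v$ form a basis. Let $z$ be the linear function that takes the values $0,0,1$ on them, and define

$$y=z\circ f,\qquad x=y\circ f .$$

By the rule, $y$ and $x$ are affine, with linear parts $zL$ and $zL^2$. The values of $z,zL,zL^2$ on $L^3v,L^2v,Lv$ form a triangular matrix with unit diagonal, so $(x,y,z)$ are coordinates.

In these coordinates $f=(g,x,y)$ for some quadratic polynomial $g$, and $1=\det Df=\partial g/\partial z$. Hence $g-z$ depends only on $x$ and $y$, which is (3). The derivative of (3) at the origin has trace $\tau$ and second trace $\sigma$. If $f(0)=0$, then $x,y,z$ all vanish at $0$, so the origin has not moved.

**Case ii)** Here $Z$ is an $L$-invariant plane with basis $v,Lv$. Let $z$ be a nonzero linear function that vanishes on $Z$. Then $zL=z/\beta$ for some $\beta\neq0$, and $z\circ f=z_0+z/\beta$.

Choose a linear function $x$ with $x(v)=0$ and $x(Lv)=1$. Since $Pv=0$, we can write $\frac12\xi^TP\xi=Q(x,z)$. Replacing $x$ by $x+z$ if necessary, we may assume that this nonzero form is not a multiple of $x^2$.

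Put $y=-\beta\,xL^{-1}$. Then $y(Lv)=0$, so $y\circ f=y_0-\beta x$. Also $y(v)\ne0$, for otherwise $y$, and with it $x=-yL/\beta$, would vanish on $Z$. Thus $(x,y,z)$ are coordinates, and

$$f=(g,\ y_0-\beta x,\ z_0+z/\beta),$$

where $g$ has quadratic part $Q(x,z)$. This time $1=\det Df=\partial g/\partial y$, so

$$g=x_0+\alpha x+y+\mu z+Q(x,z).$$

The linear form $\partial Q/\partial z$ is not zero, so we can move the origin to a point where it equals $-\mu$. This removes the term $\mu z$, and otherwise changes only $x_0,y_0,z_0$ and $\alpha$. The result is (4).

**Case iii)** The linear functions that vanish on $v$ form the plane dual to $\mathbb{R}^3/Z$. On this plane $\ell\mapsto\ell L$ has determinant $1/\alpha$; call its trace $\beta$. If (a) holds, take $y$ in the plane that is not an eigenvector, and put $z=-\alpha\,yL$. Then $yL=-z/\alpha$, and $zL=y+\beta z$ by the Cayley–Hamilton theorem. If (a) fails, take any basis $y,z$ of the plane. In both cases the rule gives the stated last two components.

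Now let $x$ be a linear function with $x(v)=1$. By (6),

$$x\circ f=x_0+\alpha x+m+\tfrac{\alpha}{2}\,\xi^TP\xi,\qquad m=x(L-\alpha I).$$

Since $m(v)=0$ and $Pv=0$, the last two terms depend only on $y$ and $z$. If (b) holds, we can choose $x$ to vanish on $(L-\alpha I)\ker P$. Then $m$ vanishes on $\ker P$, so $m=-\alpha\,p^TP$ for some $p\in\mathbb{R}^3$. Moving the origin to $p$ cancels $m$. ∎

Affine maps were excluded only because $v$ is undetermined for them. If $P=0$ and $v$ is taken to be a real eigenvector of $L$, the proof of iii) applies unchanged.

## 4 Exceptional Maps

The forms (3), (4) and (5) are those of [3, Theorem 4.1]. There, however, (5) is asserted without conditions (a) and (b), and $\tau,\sigma$ are always taken from $L=Df(0)$. This section shows that neither assertion holds in general. It is not used in the proof of Theorem 3.1.

**Lemma 4.1** *The dimension of $Z$ is invariant under affine conjugacy. When it is one, $f$ is affinely conjugate to a map (5) if and only if* (a) *and* (b) *hold.*

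**Proof:**

All the objects involved transform naturally under linear changes of coordinates, so consider moving the origin to $p$. The quadratic part of $f$ is unchanged, and it determines $\ker P$ and the line through $Lv$. The matrix $L$ is replaced by

$$L'=Df(p)=L+Lv\,p^TP .$$

This agrees with $L$ on $\ker P$, and in particular on $v$, so the line through $v$ is unchanged. Since $L'-L$ has its range in $Z$, the space $Z$ is $L'$-invariant, and $L'$ and $L$ induce the same map on $\mathbb{R}^3/Z$. The new $Z$ is therefore contained in the old one, and by symmetry they are equal. Hence $\dim Z$, (a) and (b) are invariant.

For a map (5) that is not affine, $v$ lies along the $x$ axis. The matrix induced on the quotient is not scalar, and the range of $L-\alpha I$ lies in the plane $x=0$. So (a) and (b) are necessary. They are sufficient by Theorem 3.1. ∎

Each condition can fail. The maps

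$$(x+y^2,\ y,\ z)\qquad\text{and}\qquad(2x+y+z^2,\ 2y,\ z/4)$$

preserve volume, have quadratic inverses, and have $v$ along the $x$ axis with $\dim Z=1$. The first violates (a). The second violates (b), since $e_2\in\ker P$ and $(L-2I)e_2=e_1$.

For the traces, consider

$$f(x,y,z)=(z+xy-1,\ x+1,\ y).$$

Here $L$ permutes the coordinate axes cyclically, so $\dim Z=3$ and both traces of $L$ are zero. The fixed points are $(0,1,1)$ and $(-1,0,0)$, where $Df$ has trace $1$ and $0$ respectively. On the other hand, the fixed points of (3) with $\tau=\sigma=0$ are the points $(t,t,t)$ with $\alpha+Q(1,1)t^2=0$, and the trace there is a constant multiple of $t$. That set of traces is symmetric about zero, while $\{0,1\}$ is not. So $f$ is not affinely conjugate to (3) with $\tau=\sigma=0$.

## 5 Conclusions

The classification of Lomelí and Meiss rests on identity (1) and on the fact that $4>3$. The count cannot be improved, since in $\mathbb{R}^4$ the shear with $q=(\xi_3^2,\xi_4^2,0,0)$ has two independent directions.

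The count makes little use of the degree. If $q$ is homogeneous of degree $d\geq1$ and $q(\xi+tq(\xi))=q(\xi)$ for all $t$, then (1) holds with $s^d$ in place of $s^2$. The first paragraph of the proof of Theorem 2.1 then recovers the known fact [8, Theorem 5.2] that a homogeneous quasi-translation of three space has a single direction.

The corrections concern only a degenerate class of triangular maps and the point at which two parameters are read off. The family (3), whose dynamics is studied in [3], is unchanged.
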